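\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{charter,amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}{Assumption}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\Vhat}{\widehat V}

\title{Directional errors of step-up procedures and confidence envelopes with correlated data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a two-sided hypothesis is rejected, the sign of the effect is usually reported as well. For the procedures of Hochberg and Hommel, and for the confidence envelopes obtained by closed testing, these sign claims are known to cost nothing when the estimators are independent \citep{Liu97,Finner99,HS24}. The case of correlated estimators is a long-standing open problem. We solve it for the Hochberg and Hommel procedures in the Gaussian model with product correlation, which contains equicorrelated statistics and comparisons with a common control. For any number of hypotheses, any means and any level $\alpha\le1/3$, the probability of a false rejection or a wrong sign is at most $\alpha$. For equicorrelated statistics and $\alpha\le1/10$, we prove the stronger statement that the Simes envelope bounds the number of such errors in all selection sets simultaneously. For general product correlations and a large class of local tests, the same holds up to an explicit loss of confidence, smaller than $10^{-4}$ when $\alpha=0.05$. The proofs combine an oracle family of null $p$-values with inequalities for the Simes statistic of independent heterogeneous variables.
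\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview of the problem and of the approach}

Suppose that we test $H_i:\theta_i=0$ against $\theta_i\ne0$ with a statistic $X_i$, for $1\le i\le m$, and that each selected effect is announced with the sign of $X_i$. The announcement is false when $\theta_i=0$ (a type I error) or when the sign is wrong (a type III error). The indices that would give a false announcement form the set
\[
\cE=\{i:\theta_iX_i\le0\}.
\]
We would like the usual guarantees, which concern the set of true nulls, to hold for $\cE$.

The usual argument breaks down. A closed testing procedure, or a confidence envelope obtained by inverting local tests \citep{GW06,GS11}, is valid because a single local test matters: the one attached to the fixed set of true nulls. The set $\cE$ is random. Under independence one can condition on the signs of the statistics, which fixes $\cE$ and leaves the $p$-values valid \citep{HS24}. Under correlation, the signs of some statistics carry information on the size of the others, and the conditional $p$-values need not be valid.

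Our approach has similarities with that of \citet{PBDDR26} to heterogeneous data. These authors analyse Simes-like local tests through the individual cumulative distribution functions (cdf) $F_i$ of independent $p$-values, and in particular through odds-type ratios $F_i/(1-F_i)$, rather than through the uniform bound. They also justify data-dependent thresholds by comparison with an oracle family. They consider neither signs nor dependent nulls. However, $p$-values that share a Gaussian factor are independent and heterogeneous once the factor is given, so the same point of view applies.

We proceed in two steps. First, we build an oracle family of null $p$-values that accounts for all elements of $\cE$, except for some strong effects whose sign only a large value of the factor can reverse. Second, we pay for these exceptions. Before a strong effect becomes significant with the wrong sign, its statistic has to pass through zero. It then inflates the number of apparent nulls and prevents other errors. An inequality for the odds of the heterogeneous Simes statistic shows that more errors are prevented than created.

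\subsection{Directional errors in the context of multiple testing}

The problem goes back to \citet{Shaffer80}. She proved directional control for the step-down procedure of \citet{Holm79} with independent statistics under a condition on their distributions, and gave a counterexample with Cauchy statistics. \citet{Finner94} and \citet{Liu97} obtained the analogous positive result for the step-up procedure of \citet{Hochberg88}. \citet{Finner99} extended it to a large class of closed tests, including that of \citet{Hommel88}, and to conditionally independent $t$-statistics; see also \citet{SSF04}. \citet{HS24} proved directional validity of the simultaneous bounds given by closed testing, for independent $p$-values and for independent means with a common variance estimate. These are the closest results to ours.

For correlated estimators, \citet{WBT13} studied directional error rates numerically, \citet{GR15} designed stepwise procedures that are valid under some forms of dependence, and \citet{GGR19} treated fixed-sequence tests. The last paper records as open whether the directional Holm and Hochberg procedures control their error rate under dependence. To our knowledge, no such result was available for the Hochberg or Hommel procedure with an arbitrary number of equicorrelated normal statistics.

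Type I error control for these procedures rests on the inequality of \citet{Simes86}, which holds in our model by \citet{Sarkar98}; see \citet{Zhang26} for recent work on two-sided Gaussian tests. That inequality involves the null statistics only. Directional errors involve the non-null statistics too, and guarantees of this kind can fail: the Benjamini--Hochberg procedure may exceed its level for correlated two-sided Gaussian tests \citep{Dobriban26}.

\subsection{Contributions and paper organization}

Section~\ref{sec:form} introduces the model, and Section~\ref{sec:review} recalls the inversion procedure and the Simes inequality.

In Section~\ref{sec:oracle}, we construct the oracle family. We deduce that a large class of confidence envelopes is directionally valid up to a small explicit loss (Theorem~\ref{thm:general}).

In Section~\ref{sec:hetero}, we establish inequalities for the Simes statistic of heterogeneous $p$-values.

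In Section~\ref{sec:exact}, we use them to prove our two main results, in which there is no loss:
\begin{itemize}
\item the Hochberg and Hommel procedures control directional errors under every product correlation, for $\alpha\le1/3$ (Theorem~\ref{thm:hommel});
\item the Simes envelope is directionally valid under equicorrelation, for $\alpha\le1/10$ (Theorem~\ref{thm:envelope}).
\end{itemize}

Section~\ref{sec:ccl} lists what remains open, and Appendix~\ref{app:proofs} contains the deferred proofs.

\section{Directional inference formalism}\label{sec:form}

\subsection{Mathematical notation}

We write $[m]=\{1,\dots,m\}$, and $\phi,\Phi$ for the standard normal density and cdf. The two-sided tail is $G(x)=2\Phi(-x)$, for $x\ge0$. The level $\alpha\in(0,1)$ is fixed, and
\[
c_n=G^{-1}(\alpha/n),\qquad c=c_1,\qquad \kappa(u)=\frac{3}{3+2u}\quad(u\ge0).
\]
The hazard function $h(x)=\phi(x)/\Phi(-x)$ is convex on $\mathbb R$ and satisfies $0<h'<1$ \citep{Sampford53}. Moreover $h(0)=\sqrt{2/\pi}$ and $h'(0)=2/\pi$. Since $(\log G)'=-h$,
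\begin{equation}\label{eq:lc}
x\mapsto G(x+y)/G(x)\ \text{ is nonincreasing on $[0,\infty)$, for each } y\ge0 .
\end{equation}
In particular $G(x+y)\le G(x)G(y)$.

\subsection{The model}

\begin{Assumption}[Product correlation]\label{ass:model}
For some $\theta\in\mathbb R^m$ and $\lambda\in[-1,1]^m$,
\[
X_i=\theta_i+\lambda_iW+\sqrt{1-\lambda_i^2}\;\varepsilon_i,\qquad i\in[m],
\]
where $W,\varepsilon_1,\dots,\varepsilon_m$ are independent standard normal variables. The $p$-values are $p_i=G(|X_i|)$.
\end{Assumption}

Thus $\operatorname{corr}(X_i,X_j)=\lambda_i\lambda_j$ for $i\ne j$. The loadings $\lambda_i$ need not be known, and the signs of the $\lambda_i$ and $\theta_i$ are arbitrary.

\begin{Example}
Equicorrelation $\rho\in[0,1]$ corresponds to $\lambda_i=\sqrt\rho$. Comparing normal samples of sizes $n_1,\dots,n_m$ with a control of size $n_0$, with a known common variance, gives $\lambda_i=\sqrt{n_i/(n_i+n_0)}$.
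\end{Example}

\subsection{Directional errors and confidence bounds}

A rejection set $R=R(X)$ makes a \emph{directional error} if $R\cap\cE\ne\varnothing$. The probability of this event is called the (mixed) directional family-wise error rate.

\begin{Definition}
A data-dependent function $\Vhat$ on the subsets of $[m]$ is a \emph{directional confidence envelope} at level $\alpha$ if, for all $\theta$,
\[
\PP\big(\forall S\subseteq[m],\ |S\cap\cE|\le\Vhat(S)\big)\ge1-\alpha .
\]
\end{Definition}

On this event, every set $S$, however it was selected, contains at least $|S|-\Vhat(S)$ nonzero effects with a correctly announced sign. Taking subsets of $\{i:X_i>0\}$ and of $\{i:X_i<0\}$ gives the simultaneous lower bounds of \citet{HS24} on the numbers of positive and negative effects.

\section{Review of existing theory}\label{sec:review}

\subsection{The inversion procedure}

For each $A\subseteq[m]$, let $\varphi_A\in\{0,1\}$ be a local test depending on $(p_i)_{i\in A}$, with $\varphi_\varnothing=0$. The inversion procedure of \citet{GW06} returns
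\[
\Vhat_\varphi(S)=\max\{|A\cap S|:\varphi_A=0\}.
\]
The associated closed testing procedure rejects $H_i$ when $\Vhat_\varphi(\{i\})=0$, that is, when $\varphi_A=1$ for all $A\ni i$. By definition,
\begin{equation}\label{eq:cover}
\text{if $\varphi_A=0$ for some $A\supseteq\cE$, then $|S\cap\cE|\le\Vhat_\varphi(S)$ for all $S$.}
\end{equation}
In that case closed testing makes no directional error.

\subsection{Simes local tests}

The Simes test has $\varphi_A=1$ when, for some $r\in\{1,\dots,|A|\}$, at least $r$ of the $p$-values in $A$ are at most $\alpha r/|A|$. We call the resulting $\Vhat_\varphi$ the \emph{Simes envelope}. It can be computed in time $\mathcal O(m\log m)$ \citep{GMKS19,PBDDR26}. The associated closed testing procedure is Hommel's procedure.

Hochberg's procedure rejects the $k$ smallest $p$-values, where $k$ is the largest index with $p_{(k)}\le\alpha/(m-k+1)$. All its rejections are also made by Hommel's procedure \citep{Hommel89}.

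\begin{Proposition}[Simes inequality, \citealp{Sarkar98}]\label{prop:simes}
Under Assumption~\ref{ass:model} with $\theta=0$, the Simes tests satisfy $\PP(\varphi_A=1)\le\alpha$ for all $A$.
\end{Proposition}

Appendix~\ref{app:simes} recalls how this follows from Sarkar's theorem.

\section{An oracle family for the inversion procedure}\label{sec:oracle}

\subsection{Construction}

From now on $U=|W|$, so that $\PP(U\ge u)=G(u)$.

\begin{Definition}\label{def:null}
A \emph{null family} with loadings $\ell_i\in[0,1]$, $i\in Q$, is a family
\[
q_i=G(|Y_i|),\qquad Y_i=\ell_iU+\sqrt{1-\ell_i^2}\;\xi_i,
\]
where the $\xi_i$ are independent standard normal variables, independent of $U$.
\end{Definition}

By symmetry, a null family is distributed as the $p$-values of Assumption~\ref{ass:model} with zero means and loadings $\ell_i$. Given $U=u$, its members are independent and heterogeneous, and each is stochastically nonincreasing in $u$.

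\begin{Proposition}[Oracle family]\label{prop:oracle}
Let Assumption~\ref{ass:model} hold. On an enlarged probability space, there are a $\sigma$-field $\cG$ independent of $U$, disjoint $\cG$-measurable sets $Q,J\subseteq[m]$, $\cG$-measurable numbers $\eta_j>c$ for $j\in J$, and variables $(q_i)_{i\in Q}$ such that, almost surely:
\begin{enumerate}
\item[(i)] given $\cG$, $(q_i)_{i\in Q}$ is a null family with factor $U$ and loadings $\ell_i\ge|\lambda_i|$;
\item[(ii)] for each $i\in Q$, either $p_i\ge q_i$ or $p_i>\alpha$;
\item[(iii)] $\cE\subseteq Q\cup J$;
\item[(iv)] for each $j\in J$, we have $\lambda_j\ne0$ and $|X_j|=\big|\eta_j-|\lambda_j|U\big|$, and $j\in\cE$ if and only if $|\lambda_j|U\ge\eta_j$.
\end{enumerate}
\end{Proposition}

The proof reveals each noise $\varepsilon_i$ gradually along a Brownian path, as in stochastic localization \citep{Eldan13}, and stops if the effect is cancelled. We then condition on the sign of the factor alone, where \citet{HS24} condition on the signs of all the statistics.

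\begin{proof}
Replacing $X_i$ by $-X_i$ changes the signs of $\theta_i$ and $\lambda_i$ but changes neither $p_i$ nor $\cE$. So we may assume that $\theta_i\ge0$ for all $i$. Put $\sigma_i=(1-\lambda_i^2)^{1/2}$ and write $\varepsilon_i=B_i(1)$, where the $B_i$ are independent standard Brownian motions, independent of $W$. Let
\[
\tau_i=\inf\{t\ge0:\theta_i+\sigma_iB_i(t)=0\}\wedge1,\qquad P=\{i:\tau_i<1\}.
\]
The set $P$ contains the true nulls. Let $\cG$ be generated by $\omega=\operatorname{sign}(W)$, the times $\tau_i$ and the stopped paths $B_i(\cdot\wedge\tau_i)$. It is independent of $U$.

For $i\in P$, the strong Markov property gives
\[
X_i=\lambda_i\omega U+\sigma_i\sqrt{1-\tau_i}\;\varepsilon_i',
\]
where, given $\cG$, the $\varepsilon'_i$ are independent standard normal variables, independent of $U$. Let $v_i^2=\lambda_i^2+\sigma_i^2(1-\tau_i)\in(0,1]$ and $q_i=G(|X_i|/v_i)$. Then $q_i\le p_i$, and given $\cG$ these variables form a null family with loadings $\ell_i=|\lambda_i|/v_i$.

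For $j\notin P$, we have $\theta_j>0$ and $X_j=\eta_j+\lambda_j\omega U$, where $\eta_j=\theta_j+\sigma_jB_j(1)$ is $\cG$-measurable and almost surely positive. If $\lambda_j\omega\ge0$, then $X_j>0$ and $j\notin\cE$. Otherwise $X_j=\eta_j-|\lambda_j|U$. We split these last indices into
\[
P'=\{j\notin P:\lambda_j\omega<0,\ \eta_j\le c\},\qquad
J=\{j\notin P:\lambda_j\omega<0,\ \eta_j>c\},
\]
and set $Q=P\cup P'$. This gives (iii) and (iv).

For $j\in P'$, set $q_j=G(U)$, which corresponds to the loading $\ell_j=1$. Then (i) holds. If $X_j\le0$, then $|X_j|\le U$ and $p_j\ge q_j$. If $X_j>0$, then $X_j<\eta_j\le c$ and $p_j>\alpha$. This proves (ii).
\end{proof}

\subsection{Application to general local tests}

\begin{Definition}\label{def:regular}
A family of local tests is \emph{regular} at level $\alpha$ if, for every $A$:
\begin{enumerate}
\item[(R1)] $\varphi_A$ is nonincreasing in each $p$-value;
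\item[(R2)] for $j\in A$, $\varphi_A$ is constant as a function of $p_j\in(\alpha,1]$, and $\varphi_A\le\varphi_{A\setminus\{j\}}$ on that range;
\item[(R3)] $\PP(\varphi_A=1)\le\alpha$ under Assumption~\ref{ass:model} with $\theta=0$, for all loadings.
\end{enumerate}
\end{Definition}

\begin{Example}
The Simes tests are regular, by Proposition~\ref{prop:simes}. So are the tests of \citet{Sidak67}. So are weighted Bonferroni tests whose weights $w_i(A)$ are nonincreasing in $A$, which covers weighted Holm procedures and the graphical procedures of \citet{Bretz09}.
\end{Example}

\begin{Theorem}\label{thm:general}
Let Assumption~\ref{ass:model} hold, let $\lambda_*=\max_i|\lambda_i|$, and let $\varphi$ be regular at level $\alpha\in(0,1)$. Then, with the convention $G(\infty)=0$,
\[
\PP\big(\forall S\subseteq[m],\ |S\cap\cE|\le\Vhat_\varphi(S)\big)\ge(1-\alpha)\big(1-G(2c/\lambda_*)\big).
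\]
\end{Theorem}

\begin{proof}
Condition on $\cG$ and let $A=Q\cup(J\cap\cE)$, which contains $\cE$. If $U<2c/\lambda_*$, each $j\in J\cap\cE$ has $|X_j|=|\lambda_j|U-\eta_j<c$, so $p_j>\alpha$. By (R2), (R1) and Proposition~\ref{prop:oracle}(ii), we then have
\[
\varphi_A(p)\le\varphi_Q(p)\le\varphi_Q(q).
\]
By \eqref{eq:cover}, it is enough to bound $\PP(\varphi_Q(q)=0,\ U<2c/\lambda_*)$ from below. The function $u\mapsto\PP(\varphi_Q(q)=0\mid U=u)$ is nonincreasing by (R1), and its mean is at least $1-\alpha$ by (R3). Two nonincreasing functions of $U$ have nonnegative covariance, which gives the result.
\end{proof}

\begin{Remark}
For $\alpha=0.05$, the loss $G(2c/\lambda_*)$ is below $9\cdot10^{-5}$ for all loadings, and it is about $3\cdot10^{-8}$ for balanced comparisons with a control. Any regular family run at the nominal level $0.0499$ gives a directional confidence envelope at level $0.05$.
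\end{Remark}

\section{Heterogeneous inequalities for the Simes statistic}\label{sec:hetero}

The Simes inequality can be an equality, so the loss in Theorem~\ref{thm:general} cannot simply be absorbed into it. This section quantifies what is gained when one non-significant $p$-value is added to a Simes test. For $q_1,\dots,q_n$, the Simes statistic is
\[
T=\min_{1\le r\le n}\ n\,q_{(r)}/r .
\]
The Simes test rejects when $T\le\alpha$. After a $p$-value larger than $\alpha$ is added, it rejects when $T\le\alpha_n$, where
\[
\alpha_n=\alpha n/(n+1).
\]

\subsection{An inequality for the odds}

The first result says that if the odds $F_i(t)/(1-F_i(t))$ all grow at least like $t^\kappa$, then so do the odds of $T$.

\begin{Proposition}\label{prop:odds}
Let $q_1,\dots,q_n$ be independent, with cdf $F_i$ that are continuously differentiable on $(0,1)$ and map this interval into itself. Suppose that, for some $\kappa\in(0,1]$,
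\begin{equation}\label{eq:odds}
tF_i'(t)\ge\kappa F_i(t)\big(1-F_i(t)\big),\qquad t\in(0,1),\ 1\le i\le n.
\end{equation}
Then the cdf $K$ of $T$ satisfies, for all $a,t\in(0,1)$,
\[
K(t)-K(at)\ge\kappa(1-a)K(t)\big(1-K(t)\big).
\]
\end{Proposition}

This is a multi-threshold form of the Moore--Shannon inequality from reliability theory \citep{MS56,EP63}. It is proved in Appendix~\ref{app:odds}. Its assumption holds in our model with a constant that is free of the loading and of $t$. This matters because the Simes thresholds tend to zero as $n$ grows.

\begin{Lemma}\label{lem:gauss}
In a null family with all $\ell_i<1$, the conditional cdf of $q_i$ given $U=u$ satisfies the assumptions of Proposition~\ref{prop:odds} with $\kappa=\kappa(u)$.
\end{Lemma}

The proof is in Appendix~\ref{app:gauss}.

\subsection{Consequences for null families}

For a null family of size $n\ge1$, let
\[
H(u)=\PP(T\le\alpha\mid U=u).
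\]
This function is nondecreasing, and $\EE H(U)\le\alpha$ by Proposition~\ref{prop:simes}. The next result improves the Simes inequality when the level is lowered to $\alpha_n$ on an interval of values of the factor.

\begin{Proposition}\label{prop:block}
Consider a null family of size $n\ge1$ with all $\ell_i<1$. For $0\le u<w$, the event
\[
D(u,w)=\{T\le\alpha_n\}\cup\{T\le\alpha,\ U\notin(u,w)\}
\]
satisfies
\[
\PP\big(D(u,w)\big)\le\alpha-\frac{\kappa(w)\big(1-H(w)\big)}{n+1}\big(\alpha G(u)-G(w)\big).
\]
\end{Proposition}

\begin{proof}
Put $z=\EE H(U)$ and $k=\kappa(w)(1-H(w))/(n+1)\in[0,1]$. For $x\in(u,w)$, Proposition~\ref{prop:odds} with $a=n/(n+1)$ and Lemma~\ref{lem:gauss} give
\[
\PP(\alpha_n<T\le\alpha\mid U=x)\ge\frac{\kappa(x)}{n+1}H(x)\big(1-H(x)\big)\ge kH(x).
\]
Since $H$ is nondecreasing, $\EE[H(U);U>u]\ge zG(u)$. Also $\EE[H(U);U\ge w]\le G(w)$. Therefore
\[
\PP\big(D(u,w)\big)=z-\PP(\alpha_n<T\le\alpha,\ u<U<w)\le z-k\big(zG(u)-G(w)\big).
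\]
The right-hand side is nondecreasing in $z$, and $z\le\alpha$.
\end{proof}

When the loadings are bounded below, the acceptance probability also decays at a rate proportional to $n$.

\begin{Lemma}\label{lem:decay}
Let $\alpha\le1/10$, and consider a null family of size $n\ge1$ with $0<\ell\le\ell_i<1$ for all $i$. If $7c/(4\ell)\le w\le v$, then
\[
1-H(v)\le\big(1-H(w)\big)\exp\big(-n\ell(v-w)/4\big).
\]
\end{Lemma}

Finally, we record the numerical bounds used below.

\begin{Lemma}\label{lem:tails}
Let $u\ge0$ and $v\ge u+2c$. Then $G(v)\le C\alpha\,\kappa(v)G(u)$, with $C=2/5$ if $\alpha\le1/3$ and $C=1/10$ if $\alpha\le1/10$.
\end{Lemma}

These two lemmas are proved in Appendices~\ref{app:decay} and~\ref{app:tails}.

\begin{Remark}\label{rem:cont}
For fixed $(U,\xi)$, the statistic $T$ is continuous in the loadings. It has no atoms, since each $q_i$ is uniform, and neither has $U$. Hence $\PP(D(u,w)\cup\{U\ge v\})$ is continuous in $(\ell_i)_i$ and $(u,w,v)$. This lets us pass from loadings smaller than $1$ to loadings equal to $1$.
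\end{Remark}

\section{Directional control at the nominal level}\label{sec:exact}

In this section $\varphi$ is the Simes family. We condition on $\cG$, write $n=|Q|$, and let $T$ be the Simes statistic of the oracle family $(q_i)_{i\in Q}$. Proposition~\ref{prop:oracle}(ii) has two consequences when $n\ge1$:
\begin{align}
\varphi_Q(p)=1\ &\Longrightarrow\ T\le\alpha,\label{eq:plain}\\
\varphi_{Q\cup B}(p)=1\ &\Longrightarrow\ T\le\alpha_n,\quad\text{if $\varnothing\ne B\subseteq J$ and $p_j>\alpha$ for all $j\in B$.}\label{eq:diluted}
\end{align}

\subsection{The Hochberg and Hommel procedures}

\begin{Theorem}\label{thm:hommel}
Let Assumption~\ref{ass:model} hold and let $\alpha\le1/3$. If $R$ is the rejection set of Hommel's or Hochberg's procedure at level $\alpha$, then
\[
\PP\big(\exists i\in R:\ \theta_iX_i\le0\big)\le\alpha .
\]
\end{Theorem}

\begin{proof}
It is enough to treat Hommel's procedure, conditionally on $\cG$. A rejected index has $p_i\le\alpha$, so an index of $J\cap\cE$ can be rejected only if $U\ge2c$. If $n=0$, the error probability is thus at most $G(2c)\le\alpha$. If $n\ge1$ and $J=\varnothing$, an error implies $\varphi_Q=1$, and we conclude by \eqref{eq:plain} and Proposition~\ref{prop:simes}.

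Now let $n\ge1$ and $J\ne\varnothing$. Let $j_0\in J$ minimize $\eta_j/|\lambda_j|$, and call the minimum $\vartheta$, so that $\vartheta>c$. By Proposition~\ref{prop:oracle}(iv),
\begin{equation}\label{eq:far}
|X_{j_0}|\le|U-\vartheta|,\qquad |X_j|\le U-\vartheta\quad\text{for all }j\in J\cap\cE .
\end{equation}
Put $u=\vartheta-c$ and $w=\vartheta+c$.

\smallskip\noindent\emph{Step 1: an error implies $D(u,w)\cup\{U\ge\vartheta+c_n\}$.}
Suppose first that $u<U<w$. By \eqref{eq:far}, the $p$-values of $j_0$ and of all indices in $J\cap\cE$ exceed $\alpha$. So the erroneous rejection is in $Q$. Hence $\varphi_{Q\cup\{j_0\}}=1$, and $T\le\alpha_n$ by \eqref{eq:diluted}.

Suppose next that $U\notin(u,w)$. If $T\le\alpha$, then $D(u,w)$ holds. Otherwise $\varphi_Q=0$ by \eqref{eq:plain}, so no index of $Q$ is rejected, and some $j\in J\cap\cE$ is. We claim that $p_j\le\alpha/n$. Assume not, and let $A$ be obtained from $Q$ by removing an index with the smallest $p$-value and adding $j$. Then $|A|=n$, and no $p$-value in $A$ is at most $\alpha/n$. For $2\le r\le n$, at most $r-1$ of the $p$-values in $Q$ are at most $\alpha r/n$. At most $r-2$ of them remain in $A$, so $A$ contains at most $r-1$ such values. Thus $\varphi_A=0$, contradicting the rejection of $j$. Therefore $|X_j|\ge c_n$, and $U\ge\vartheta+c_n$ by \eqref{eq:far}.

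\smallskip\noindent\emph{Step 2: this event has probability at most $\alpha$.}
By Remark~\ref{rem:cont}, we may assume that all $\ell_i<1$. Let $b=1-H(w)$. Since $\vartheta+c_n\ge w$, the part of the event outside $D(u,w)$ is $\{T>\alpha,\ U\ge\vartheta+c_n\}$. By monotonicity of $H$ and \eqref{eq:lc}, its probability is at most
\[
b\,G(\vartheta+c_n)\le b\,G(\vartheta+c)\,\frac{G(c_n)}{G(c)}=\frac{b\,G(w)}{n}\le\frac{2b\,G(w)}{n+1}.
\]
With Proposition~\ref{prop:block}, the total probability is at most
\[
\alpha-\frac{b}{n+1}\Big(\alpha\,\kappa(w)G(u)-\big(2+\kappa(w)\big)G(w)\Big).
\]
As $\alpha\le1/3$, we have $w\ge2c>3/2$ and so $\kappa(w)\le1/2$. As $w=u+2c$, Lemma~\ref{lem:tails} gives $\frac52G(w)\le\alpha\,\kappa(w)G(u)$. The term in large parentheses is therefore nonnegative.
\end{proof}

\begin{Remark}
The bound is attained for every $m$, by $\theta=0$ and $\lambda_1=\dots=\lambda_m=1$.
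\end{Remark}

\subsection{The Simes envelope}

For the envelope, an effect with the wrong sign can do harm without being rejected individually. The factor $1/n$ of Step~2 is then lost. Under equicorrelation, Lemma~\ref{lem:decay} restores it.

\begin{Theorem}\label{thm:envelope}
Let $X$ be Gaussian with unit variances and common correlation $\rho\in[0,1]$, and let $\alpha\le1/10$. Then the Simes envelope is a directional confidence envelope at level $\alpha$.
\end{Theorem}

\begin{proof}
The case $\rho=0$ follows from Theorem~\ref{thm:general}, so let $\ell=\sqrt\rho>0$. Condition on $\cG$. By \eqref{eq:cover}, we have to bound the probability of the failure event
\[
\mathcal F=\{\varphi_A=1\text{ for all }A\supseteq\cE\}.
\]
If $n=0$, failure requires some $j\in J\cap\cE$ with $p_j\le\alpha$, hence $U\ge2c$, which has probability at most $\alpha$. If $n\ge1$ and $J=\varnothing$, failure implies $T\le\alpha$, which also has probability at most $\alpha$.

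Otherwise, let $j_0\in J$ minimize $\eta_j$, write $\eta=\eta_{j_0}>c$, and put
\[
u=\frac{\eta-c}{\ell},\qquad w=\frac{\eta+3c/4}{\ell},\qquad v=\frac{\eta+c}{\ell}.
\]
If $U\le u$, then $\cE\subseteq Q$, and failure implies $T\le\alpha$. If $u<U<v$, all the $p$-values in $B=\{j_0\}\cup(J\cap\cE)$ exceed $\alpha$, and failure implies $T\le\alpha_n$ by \eqref{eq:diluted}. Hence
\[
\mathcal F\subseteq D(u,w)\cup\{U\ge v\}.
\]

The oracle loadings satisfy $\ell_i\ge\ell$. To bound the probability on the right, we may assume that all $\ell_i<1$: multiply $\ell$ and all the $\ell_i$ by $1-\epsilon$, and use Remark~\ref{rem:cont}. Let $b=1-H(w)$. We have $\ell w\ge7c/4$ and $\ell(v-w)=c/4>2/5$, so Lemma~\ref{lem:decay} gives
\[
\PP(T>\alpha,\ U\ge v)\le\big(1-H(v)\big)G(v)\le b\,e^{-n/10}G(v)\le\frac{5b\,G(v)}{n+1}.
\]
Here we used $(n+1)e^{-n/10}\le10e^{-9/10}<5$. With Proposition~\ref{prop:block},
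\[
\PP\big(D(u,w)\cup\{U\ge v\}\big)\le\alpha-\frac{b}{n+1}\Big(\kappa(w)\big(\alpha G(u)-G(w)\big)-5G(v)\Big).
\]
Since $w-u\ge7c/4$ and $3c/4>1$, we have $G(w)\le G(u)G(c)G(3c/4)\le\alpha G(u)/2$. Since $v\ge u+2c$, Lemma~\ref{lem:tails} gives
\[
5G(v)\le\kappa(v)\,\alpha G(u)/2\le\kappa(w)\,\alpha G(u)/2 .
\]
The term in large parentheses is therefore nonnegative.
\end{proof}

\section{Conclusion and perspectives}\label{sec:ccl}

For Gaussian statistics with product correlation, the Hochberg and Hommel procedures can be followed by sign claims without any correction, at all usual levels. The same is true of the whole Simes envelope under equicorrelation. For other regular local tests, or for the envelope with unequal loadings, lowering the nominal level from $5\%$ to $4.99\%$ is enough.

Several questions are not settled here. We do not know whether the small loss in Theorem~\ref{thm:general} is ever needed, nor whether the restrictions on $\alpha$ in Section~\ref{sec:exact} can be removed. We assumed known variances; with an estimated variance, the set $Q$ would depend on the estimate. Finally, Proposition~\ref{prop:oracle} uses the independence of the sign and the modulus of a single factor, so general correlation matrices call for another construction.

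\appendix

\section{Proofs}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:simes}}\label{app:simes}

A density $f$ is MTP$_2$ if $f(x\vee y)f(x\wedge y)\ge f(x)f(y)$ for all $x,y$. \citet{Sarkar98} proved the Simes inequality for statistics with a common marginal distribution and an MTP$_2$ density.

Suppose that all $|\lambda_i|<1$. The density of $(U,|X_1|,\dots,|X_m|)$ at $(u,x)$ is a product of univariate functions and of the factors $\cosh\big(|\lambda_i|ux_i/(1-\lambda_i^2)\big)$. The logarithm of each such factor has a nonnegative mixed derivative on $[0,\infty)^2$, so the density is MTP$_2$. This property passes to marginals \citep{KR80}, and Sarkar's theorem applies to $(|X_i|)_{i\in A}$. Loadings equal to $\pm1$ follow by continuity, as in Remark~\ref{rem:cont}.

\subsection{Proof of Proposition~\ref{prop:odds}}\label{app:odds}

For $s\in(0,1)^n$, let $E_s$ be the event that, for some $r\in\{1,\dots,n\}$, at least $r$ indices $i$ satisfy $q_i\le s_ir/n$. Its probability $k(s)$ is a polynomial in the numbers $F_i(s_ir/n)$, so it is continuously differentiable. Moreover $K(t)=k(t,\dots,t)$.

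Fix $i$ and condition on $q_{-i}=(q_j)_{j\ne i}$. Either $E_s$ holds whatever the value of $q_i$, or it equals $\{q_i\le s_ir_i/n\}$ for some $r_i\in\{1,\dots,n\}$. Neither this alternative nor $r_i$ depends on $s_i$. In the first case, the conditional probability of $E_s$ has zero derivative in $s_i$, and the conditional variance of its indicator is zero. In the second case, the conditional probability is $F_i(s_ir_i/n)$. So \eqref{eq:odds} gives
\[
s_i\,\partial_ik(s)\ge\kappa\,\EE\big[\operatorname{Var}(\mathbf 1_{E_s}\mid q_{-i})\big].
\]
The Efron--Stein inequality \citep{Steele86} states that $\operatorname{Var}Z\le\sum_i\EE[\operatorname{Var}(Z\mid q_{-i})]$ for a square-integrable function $Z$ of independent variables. Summing over $i$, we obtain
\[
tK'(t)\ge\kappa K(t)\big(1-K(t)\big).
\]

We have $0<K<1$ on $(0,1)$. Integrating from $at$ to $t$ gives, with $\gamma=a^\kappa$,
\[
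\frac{K(at)}{1-K(at)}\le\gamma\,\frac{K(t)}{1-K(t)} .
\]
Hence
\[
K(t)-K(at)\ge\frac{(1-\gamma)K(t)(1-K(t))}{1-K(t)+\gamma K(t)}\ge(1-\gamma)K(t)\big(1-K(t)\big).
\]
Finally $1-a^\kappa\ge\kappa(1-a)$, by concavity of $a\mapsto a^\kappa$.

\subsection{Proof of Lemma~\ref{lem:gauss}}\label{app:gauss}

Given $U=u$, the variable $Y_i$ is normal with mean $\mu=\ell_iu\in[0,u]$ and standard deviation $s\in(0,1]$. Write $t=G(x)$ with $x>0$, and put $y=(x-\mu)/s$ and $y'=(x+\mu)/s\ge y$. Then
\[
F_i(t)=\Phi(-y)+\Phi(-y'),\qquad tF_i'(t)=\frac{\phi(y)+\phi(y')}{s\,h(x)} .
\]
In particular $F_i$ is smooth and $0<F_i(t)<1$. Since $h$ is increasing, $\phi(y)+\phi(y')\ge h(y)F_i(t)$. Also $1-F_i(t)\le\Phi(y)$ and $s\le1$. Therefore
\[
\frac{tF_i'(t)}{F_i(t)(1-F_i(t))}\ge\frac{L}{h(x)},\qquad L=\frac{h(y)}{\Phi(y)}=h(y)+h(-y).
\]
Now $x\le u+|y|$ and $0<h'<1$, so $h(x)\le h(|y|)+u\le L+u$. By convexity, $L\ge2h(0)>3/2$. Thus $L/h(x)\ge L/(L+u)\ge\kappa(u)$.

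\subsection{Proof of Lemma~\ref{lem:decay}}\label{app:decay}

By \eqref{eq:lc}, $c_2-c$ is nonincreasing in $c$. At $\alpha=1/10$, we have $c=1.644\ldots$ and $c_2=1.959\ldots$, so $7c/4-c_2\ge0.9$ for all $\alpha\le1/10$.

We work given $U=x$, with $x\ge7c/(4\ell)$. The $Y_i$ are then independent normal variables with means $\mu_i=\ell_ix\ge c_2+0.9$ and standard deviations $s_i\in(0,1]$. Let $N=\{T>\alpha\}$. Differentiating the Gaussian density gives
\[
-\frac{d}{dx}\log\big(1-H(x)\big)=\sum_i\frac{\ell_i}{s_i^2}\,e_i,\qquad e_i=\EE[\mu_i-Y_i\mid N].
\]
Given the other coordinates, $N$ restricts $Y_i$ to an interval symmetric about $0$. Since $\mu_i\ge0$, this cannot increase the mean of $Y_i$. So $e_i\ge0$, and the derivative above is at least $\ell\sum_ie_i$.

On $\{Y_i\ge c_2\}$, the same restriction is a truncation from above. Therefore
\[
\EE[Y_i-\mu_i\mid Y_i\ge c_2,\,N]\le\EE[Y_i-\mu_i\mid Y_i\ge c_2]=s_i\,h\Big(\frac{c_2-\mu_i}{s_i}\Big)\le h(-0.9)<0.4 .
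\]
With $\pi_i=\PP(Y_i<c_2\mid N)$, we obtain $e_i\ge0.9\pi_i-0.4(1-\pi_i)$.

On $N$, fewer than $n/2$ of the $q_i$ are at most $\alpha/2$, since otherwise the Simes test would reject. Hence $\sum_i\pi_i\ge n/2$, and so $\sum_ie_i\ge n/4$. Integrating over $x\in[w,v]$ concludes the proof.

\subsection{Proof of Lemma~\ref{lem:tails}}\label{app:tails}

For $\alpha\le1/3$, we have $2c>1$. For $u\ge0$ and $y\ge1$, let
\[
\Psi(u,y)=\frac{G(u+y)}{\kappa(u+y)G(u)} .
\]
On $[0,\infty)$, we have $h\ge h(0)>2/5$ and $h'\ge2/\pi$. Thus
\[
\partial_y\log\Psi\le\frac25-h(u+y)<0,\qquad
\partial_u\log\Psi\le\frac25-\big(h(u+y)-h(u)\big)\le\frac25-\frac2\pi<0 .
\]
It follows that
\[
\frac{G(v)}{\alpha\,\kappa(v)G(u)}\le\frac{\Psi(0,2c)}{\alpha}=\frac{(3+4c)\,G(2c)}{3\,G(c)} .
\]
The logarithmic derivative of the last expression with respect to $c$ is
\[
\frac{4}{3+4c}-2h(2c)+h(c)\le\frac45-h(1)<0 .
\]
It is therefore enough to evaluate this expression at the largest allowed level. At $\alpha=1/3$, we have $c=0.9674\ldots$ and $G(2c)<0.054$, so it is less than $0.38$. At $\alpha=1/10$, we have $c=1.6448\ldots$ and $G(2c)<0.0011$, so it is less than $0.04$.

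\end{document}
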